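\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ap}{\langle a^{+}\rangle}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Time-Uniform Sub-Poissonian Bounds for Continuum Particle
Systems with Dispersion and Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the spatial logistic dynamics of infinite configurations
in $\R^d$. Under a stability condition on the dispersal and
competition kernels, its correlation functions are known to satisfy
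$k_t^{(n)}\le C_t^n$, with $C_t$ growing exponentially whenever the
birth rate exceeds the intrinsic mortality. We prove that, under the
same condition and for every mortality $m\ge0$, $C_t$ can be taken
independent of time. After a time logarithmic in $C_0$, it can also be
taken independent of the initial state. In particular, this holds
whenever the competition dominates the dispersion, even if nearby
particles do not compete at all.
\end{abstract}

{\bf Keywords}: birth-and-death process, Bolker--Pacala model,
correlation function, Ruelle bound, ancestral lineage, absorbing set.

{\bf MSC (2020)}: 60K35, 92D25, 60J80, 82C22

\section{Introduction and Overview}
\subsection{Introduction}

The spatial logistic model \cite{BP,DL} describes a population of
motionless individuals in $\R^d$. An individual at $x$ places
offspring in $dy$ at rate $a^+(x-y)\,dy$, dies spontaneously at rate
$m\ge0$, and is killed by an individual at $y$ at rate $a^-(x-y)$. A
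finite population evolves as a Markov jump process \cite{FM}. An
infinite one is described by its correlation functions $k_t^{(n)}$,
which obey an infinite chain of linear equations.

Without competition the population clusters, and $k_t^{(n)}$ grows
like $n!$, see \cite{FKK}. One therefore asks whether competition
keeps the states \emph{sub-Poissonian}, that is, whether the Ruelle
bound
\begin{equation}\label{ruelle}
 k_t^{(n)}\le C_t^n,\qquad n\in\mathbb{N},
\end{equation}
holds. This was proved in \cite{FKK} for large $m$ and strong
competition. Finkelshtein, Kondratiev, Kozitsky and Kutoviy
\cite[Theorems 4.2 and 5.4]{FKKK} assumed that
\begin{equation}\label{dom}
 a^+\le\theta a^-\quad\text{almost everywhere, for some }\theta>0.
\end{equation}
They solved the chain on a bounded time interval, and showed that the
solution corresponds to probability measures if $m>\ap:=\int a^+dx$;
see also \cite{FKKK2}.

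The strongest result known to us is due to Kondratiev and Kozitsky
\cite{KK}. They replaced \eqref{dom} by the weaker stability condition
\eqref{stab} below, and constructed the evolution of states for all
$t\ge0$ and $m\ge0$. In \cite{KK2} they verified \eqref{stab} when
$a^-$ is bounded away from zero near the origin and $a^+$ is directly
Riemann integrable. For $m<\ap$, their bound is \eqref{ruelle} with
$C_t=Ce^{(\ap-m')t}$, where $m'\le m$. This is no better than the
growth rate of a population without competition. Their bound is
uniform in time only for $m>\ap$, when the population dies out, and
for $m=\ap$ under \eqref{dom}.

\subsection{The overview}

Our main result, Theorem~\ref{main}, removes the growth in time. Let
$a^\pm$ be bounded and integrable, with $\ap>0$, and let them satisfy
\eqref{stab}, for instance \eqref{dom}. Let $m\ge0$ be arbitrary and
$C_0\ge1$. Then \eqref{ruelle} holds with
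\[
 C_t=C_\sigma C_0^{1+\sigma}\ \text{ for all }t\ge0,
 \qquad C_t=C_*\ \text{ for }t\ge T_*\log(2C_0).
\]
Here $\sigma>0$ is arbitrary, and $C_\sigma,C_*,T_*$ do not depend on
the initial state. No continuity or moment condition is imposed on the
kernels.

The difficult case is \eqref{dom} itself, since it allows $a^-$ to
vanish near the origin. One may think of $m=0$ with $a^+=a^-$ the
indicator of an annulus. Arbitrarily many particles in a small ball
then do not compete with each other, so the death rate per particle
need not grow with the density. We show that such a cluster is
destroyed by its own offspring. They are born where the cluster kills
them almost at once, and before dying they kill members of the cluster
at a rate bounded from below.

In Section~\ref{S2} we fix the notation and show that stable kernels
fall into two classes. In Section~\ref{S3} the mechanism just
described gives a contraction for exponential moments of local
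particle numbers. In Section~\ref{S4} we obtain pointwise bounds by
following ancestral lines backwards in time. The main theorem is
proved in Section~\ref{S5}, and its sharpness is discussed in
Section~\ref{S6}.

Several tools come from earlier work. The expansion along ancestral
lines is a many-to-few formula in the spirit of \cite{HR,Ba}. The use
of \eqref{stab} to control the merging of lines is due to \cite{KK}.
The random colouring in Lemma~\ref{kill} is a standard decoupling
device \cite{PG}.

\section{The Basic Notions and the Model}\label{S2}
\subsection{The notions}

Let $\Gamma$ and $\Gamma_0$ be the spaces of locally finite and of
finite subsets of $\R^d$. A \emph{state} is a probability measure on
$\Gamma$. We write $|\eta|$ for cardinality and
$\pr f\gamma=\sum_{x\in\gamma}f(x)$. A function $G$ on $\Gamma_0$ is a
sequence of symmetric functions $G^{(n)}$. The Lebesgue--Poisson
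measure $\lambda$ is defined by
$\int G\,d\lambda=\sum_{n\ge0}\frac1{n!}\int G^{(n)}dx_1\cdots dx_n$.
For nonnegative integrands,
\begin{equation}\label{minlos}
 \int\sum_{\eta\subset\omega}G(\eta,\omega\setminus\eta)\,\lambda(d\omega)
 =\iint G(\eta,\gamma)\,\lambda(d\eta)\lambda(d\gamma).
\end{equation}
Let $B_{\rm bs}$ consist of the bounded measurable $G$ such that
$G^{(n)}$ has bounded support for all $n$ and vanishes for large $n$.
The \emph{correlation function} $k$ of a state $\mu$ is defined by
\[
 \int\sum_{\eta\subset\gamma,\ |\eta|<\infty}G(\eta)\,\mu(d\gamma)
 =\int Gk\,d\lambda,\qquad G\in B_{\rm bs}.
\]
Inequalities for $k$ are meant $\lambda$-almost everywhere. If $\mu$
lives on $\Gamma_0$ and has density $R$ with respect to $\lambda$,
then $k(\eta)=\int R(\eta\cup\gamma)\lambda(d\gamma)$. We use the
following criterion, see \cite[Theorems 6.1, 6.2 and Remark 6.3]{KKu}.

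\begin{proposition}\label{lenard}
Let $k(\emptyset)=1$ and $0\le k(\eta)\le C^{|\eta|}$. Suppose that
$\int Gk\,d\lambda\ge0$ for every $G\in B_{\rm bs}$ such that
$\sum_{\eta\subset\gamma}G(\eta)\ge0$ for all $\gamma$. Then $k$ is
the correlation function of a unique state.
\end{proposition}

\subsection{The model}

The kernels $a^\pm\in L^1(\R^d)\cap L^\infty(\R^d)$ are even and
nonnegative, with integrals $\langle a^\pm\rangle$ and essential
suprema $\|a^\pm\|$. We assume $\ap>0$, as otherwise there are no
births. Put
\[
 E^\pm(x,\gamma)=\sum_{y\in\gamma}a^\pm(x-y),\qquad
 E^\pm(\eta)=\sum_{x\in\eta}E^\pm(x,\eta\setminus x).
\]
In configuration $\gamma$, births occur in $dy$ at rate
$E^+(y,\gamma)dy$, and $x\in\gamma$ dies at rate
$m+E^-(x,\gamma\setminus x)$. The corresponding equation for
correlation functions is, see \cite{FKK,FKKK},
\begin{equation}\label{chain}
 \frac{d}{dt}k_t=L^\Delta k_t,
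\end{equation}
where
\begin{align*}
 (L^\Delta k)(\eta)={}&-\bigl(m|\eta|+E^-(\eta)\bigr)k(\eta)
 +\sum_{x\in\eta}E^+(x,\eta\setminus x)k(\eta\setminus x)\\
 &-\int E^-(y,\eta)k(\eta\cup y)\,dy
 +\sum_{x\in\eta}\int a^+(x-y)k(\eta\setminus x\cup y)\,dy .
\end{align*}

\begin{definition}
A \emph{solution} of \eqref{chain} is a family $(k_t)_{t\ge0}$ such
that each $t\mapsto k_t^{(n)}\in L^\infty$ is continuously
differentiable, \eqref{chain} holds componentwise, and on each bounded
time interval $|k_t(\eta)|\le C^{|\eta|}$ for some $C$.
\end{definition}

Our only assumption is the \emph{stability condition} of \cite{KK}:
for some $\theta>0$ and $b\ge0$,
\begin{equation}\label{stab}
 E^+(\eta)\le\theta E^-(\eta)+b|\eta|
 \qquad\text{for $\lambda$-almost all }\eta.
\end{equation}
The \emph{cells} are the cubes $\Delta_i=i+[0,1)^d$, $i\in\Z^d$. Set
$\mathcal E^\pm(f)=\iint a^\pm(x-y)f(x)f(y)\,dx\,dy$, and let $\alpha$
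be the infimum of $\mathcal E^-(f)$ over probability densities on
$[-1,2]^d$. We distinguish two cases:
\[
 {\rm (D)}\quad a^+\le\theta a^-\ \text{a.e.};\qquad\qquad
 {\rm (S)}\quad\alpha>0 .
\]
Case (S) is superstability of $a^-$ in the sense of \cite{Ru}.

\begin{lemma}\label{dich}
Condition \eqref{stab} implies {\rm(D)} or {\rm(S)}. After changing
the kernels on a null set, \eqref{stab} holds for all $\eta$ with
$b=\theta\|a^-\|$. Moreover, in case {\rm(D)} we then have
$a^+\le\theta a^-$ everywhere, and in case {\rm(S)}
\begin{equation}\label{super}
 E^-(\eta)\ge\alpha|\eta|^2-\|a^-\|\,|\eta|
 \qquad\text{for all $\eta$ contained in a cell}.
\end{equation}
\end{lemma}

\begin{proof}
Average \eqref{stab} over $n$ independent points with a common density
and let $n\to\infty$. This gives
\begin{equation}\label{cop}
 \mathcal E^+(f)\le\theta\,\mathcal E^-(f),\qquad 0\le f\in L^1 .
\end{equation}
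Suppose $\alpha=0$ and let $r>0$. Cut $[-1,2]^d$ into $N$ cubes of
diameter at most $r$, and take a density with
$\mathcal E^-\le r/N^2$. Restrict it to its heaviest cube, normalize
and translate. We get a density $f_r$ on $\{|x|\le r\}$ with
$\mathcal E^-(f_r)\le r$. Let $X,Y$ be independent with density $f_r$.
Translations are continuous in $L^1$, so along a sequence $r\to0$,
\begin{equation}\label{leb}
 \E\,|a^\pm(z+Y-X)-a^\pm(z)|\to0\qquad\text{for almost all }z.
\end{equation}
For $f=f_r+f_r(\cdot-z)$, inequality \eqref{cop} yields
$\E a^+(z+Y-X)\le\theta\,\E a^-(z+Y-X)+\theta r$. Hence (D) holds.

Let $u_n$ be the uniform density on $\{|x|\le1/n\}$. Replace $a^-$ by
$\limsup a^-*u_n*u_n$ and $a^+$ by $\liminf a^+*u_n*u_n$. This changes
the kernels on a null set and makes (D), if it holds, hold everywhere.
Now apply \eqref{cop} and the definition of $\alpha$ to
$f=\sum_{x\in\eta}u_n(\cdot-x)$. The diagonal terms of
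$\mathcal E^-(f)$ sum to at most $\|a^-\||\eta|$, so the remaining
claims follow as $n\to\infty$.
\end{proof}

We use these versions of the kernels from now on. If both cases hold,
we choose (D). Put $j=1$ in case (D) and $j=2$ in case (S). In case
(S), $a^-$ does not vanish a.e. in any neighbourhood of $0$, while
$a^+*a^+$ is continuous and positive at $0$. Therefore
\begin{equation}\label{two}
 \int a^-\,(a^+*a^+)\,dx>0\qquad\text{in case (S)}.
\end{equation}

\section{The Evolution of Local Particle Numbers}\label{S3}
\subsection{Setting}

In this section and the next, the system is finite and evolves during
a time interval $[0,\delta]$, called a \emph{step}. We build it from
Poisson processes, as in \cite{FM,GK}. A particle at $x$ carries a
Poisson process of \emph{potential children} with intensity
$a^+(x-y)\,dt\,dy$, and a Poisson process of \emph{marks}
$(t,z)\in\R_+^2$ with unit intensity. Each potential child carries
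independent objects of the same kind, starting at its birth time. It
is really born if its parent is alive at that time. A living particle
dies at its first mark $(t,z)$ for which $z$ is below its current
death rate.

We also allow finitely many \emph{guests}. A guest is inserted at a
prescribed place and time. It is \emph{protected}, that is, it ignores
its marks, until a prescribed release time or until the end of the
step. It reproduces and competes like any other particle. We write
\begin{itemize}
\item $\xi$ for the set of all guests;
\item $\gamma_t$ for the living unprotected particles at time $t$,
with $\gamma_0=\gamma$;
\item $\bar\gamma$ for $\gamma\cup\xi$ together with all their
potential descendants up to time $\delta$.
\end{itemize}
The expectation is denoted by $\E_\gamma$. No constant below depends
on $\gamma$ or on the guests.

Functions on $\Z^d$ are identified with functions on $\R^d$ that are
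constant on cells. Put $\tilde a^\pm(i)=\int_{i+[-1,1]^d}a^\pm dx$, so
that $\int_{\Delta_l}a^\pm(x-y)dy\le\tilde a^\pm(i-l)$ for
$x\in\Delta_i$. Choose an even summable $q:\Z^d\to(0,\infty)$ with
\[
 q\ge\tilde a^++\tilde a^-,\qquad\|q\|_1\ge1,\qquad
 \tilde a^+(i)/q(i)\to0\quad\text{as }|i|\to\infty .
\]
Set $A=2\|q\|_1$ and $\delta_0=1/(32A)$. We always take
$\delta\le\delta_0$, so that $\delta\ap\le1/64$. Our weights form the
convex cone
\[
 \mathcal T=\{\psi\in\ell^1(\Z^d):\ \psi\ge0,\ q*\psi\le A\psi\}.
\]
Let $p=\sum_{n\ge0}(2A)^{-n}q^{*n}$ and
$\bar p=\sum_{n\ge0}A^{-n}q^{*n}$. Then $\|p\|_1=4/3$,
$\|\bar p\|_1=2$ and $q*p\le2Ap$. For $\psi\in\mathcal T$ and summable
$f\ge0$,
\begin{equation}\label{cone}
 a^\pm*\psi\le A\psi,\quad \psi(i+l)\le\frac{A\psi(i)}{q(l)},\quad
 p*\psi\le2\psi,\quad p*f\le\bar p*f\in\mathcal T .
\end{equation}
We often use that $e^z-1\le2z$ and $1-e^{-z}\ge z/2$ for $z\in[0,1]$.

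\begin{lemma}\label{branch}
If $0\le f\le1/2$ on $\Z^d$, then
$\log\E_\gamma e^{\pr f{\bar\gamma}}\le\pr{p*f}{\gamma\cup\xi}$. If
$\psi\in\mathcal T$, $\psi\le1/2$, and $\omega$ is the set of
potential descendants of a particle at $x$, excluding that particle,
then $\log\E e^{\pr\psi\omega}\le4A\delta\psi(x)$.
\end{lemma}

\begin{proof}
Consider the tree of a particle at $x$, cut after $n$ generations. Let
$v_n(x)$ be the logarithm of the exponential moment of the sum of $f$
over this tree, maximized over the birth time. Then $v_0=f$ and
$v_{n+1}\le f+\delta\,a^+*(e^{v_n}-1)$. The function $v=p*f\le2/3$
satisfies $f+2\delta\,q*v\le f+(2A)^{-1}q*v=v$. Hence $v_n\le v$ for
all $n$, which proves the first claim. For the second take $f=\psi$
and note that $\delta\,a^+*(e^v-1)\le4A\delta\psi$.
\end{proof}

\subsection{The statement}

\begin{theorem}\label{env}
There exist $\delta\in(0,\delta_0]$, $\rho\in(0,1)$, $K\ge1$ and
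$\psi_0>0$ such that, for all $\psi\in\mathcal T$ with
$\psi\le\psi_0$,
\[
 \log\E_\gamma e^{\pr\psi{\gamma_\delta}}
 \le(1-\rho)\pr\psi\gamma+K\pr\psi\xi+K\|\psi\|_1 .
\]
\end{theorem}

In case (S) this is a drift computation. In case (D) we show that a
fraction of order $\delta$ of a large cluster dies during the step,
and that a much smaller number of its children survive. The first fact
rests on the next lemma, which is also needed in Section~\ref{S4}.

For a set $\zeta$ of guests protected during the whole step, put
\[
 \mathcal D(\zeta)=\int_0^\delta\sum_{y\in\gamma_t}E^-(y,\zeta)\,dt .
\]
Let $\zeta^i=\zeta\cap\Delta_i$ and $n_i=|\zeta^i|$. For $s>0$ define
\[
 T(i)=\frac{n_i+1/\delta}{s},\qquad g(i)=\frac{\delta n_i^2}{T(i)^j}.
\]

\begin{lemma}\label{kill}
There exist $s_0,c_1\in(0,1]$ and $K_1>0$, independent of
$\delta\le\delta_0$, with the following property. Let $s\le s_0$, and
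in case {\rm(S)} let all $n_i\le1$. Then
\[
 \log\E_\gamma e^{-\mathcal D(\zeta)}
 \le-c_1\|g\|_1+K_1\pr{p*(g/T)}{\gamma\cup\xi}.
\]
\end{lemma}

\begin{proof}
Take $s_0\le1/4$ with $s_0(m+\|a^-\|)\le1$. Then
$T\ge m+\|a^-\|$, $2/T\le\delta/2$ and $g/T\le\delta s^2$. We consider
only cells with $n_i\ge1$.

\emph{Attacks.} Let $V_i$ be the $r_0$-neighbourhood of $\Delta_i$ and
\[
 U_i=\{(y_1,\dots,y_j)\in V_i^j:\ E^-(y_j,\zeta^i)\ge c_0n_i\}.
\]
Equip $U_i$ with the measure $E^+(y_1,\zeta^i)dy_1$ if $j=1$, and with
$E^+(y_1,\zeta^i)a^+(y_2-y_1)dy_1dy_2$ if $j=2$. For suitable
constants $r_0$ and $c_0\le1$, its mass is at least $c_0n_i$. In case
(S) this follows from \eqref{two}. In case (D), choose $r_0$ so that
$V_i$ has mass at least $n_i\ap/2$. The part of $V_i$ where
$E^+(y,\zeta^i)<n_i\ap/(4\,{\rm vol}\,V_i)$ has mass at most
$n_i\ap/4$. On the rest we use $E^-\ge E^+/\theta$.

A \emph{family} is a potential child of a point of $\zeta^i$, together
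with its potential descendants up to time $\delta$ and their marks.
Call it an \emph{attack} if the following conditions hold.
\begin{itemize}
\item It has exactly $j$ members, and $(y_1,\dots,y_j)\in U_i$.
\item The child $y_1$ is born before time $\delta/2$. If $j=2$, then
$y_2$ is born within time $1/T(i)$ after $y_1$.
\item No member has a mark below $2T(i)$ within time $1/T(i)$ after
its birth.
\end{itemize}
The attacks form a Poisson process, independent of all other potential
particles. Let $\nu$ be its intensity. The conditions of having no
further descendants and no marks have probability at least $e^{-5}$.
Thus the mean number of attacks from cell $i$ is at least
$c'\delta n_iT(i)^{1-j}$. The mean number of their members in $dy$ is
at most $K'\delta n_iT(i)^{1-j}\ind_{V_i}(y)dy$. Here $c',K'>0$ depend
only on the kernels.

For an attack $F$ from cell $i$ and a configuration $\omega$, put
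\[
 w_F=\frac{c_0n_i}{T(i)}\le\frac14,\qquad
 u(F,\omega)=\min\Bigl\{1,\frac1{T(i)}\sum_{y\in F}E^-(y,\omega)\Bigr\}.
\]
If $u(F,\bar\gamma\setminus F)<1$, the death rates of the members of
$F$ never exceed $m+\|a^-\|+T(i)\le2T(i)$. Then $y_j$ is really born
and lives for a time at least $1/T(i)$ within the step. It contributes
at least $w_F$ to $\mathcal D(\zeta)$. Therefore
\[
 \mathcal D(\zeta)\ge\sum_Fw_F\bigl(1-u(F,\bar\gamma\setminus F)\bigr).
\]

\emph{Decoupling.} Colour each attack red or blue by a fair coin, and
let $\E_{\rm col}$ be the average over the colours. Let $\omega$ be
$\bar\gamma$ with the red attacks removed. The function $u(F,\cdot)$
is monotone and subadditive, and the colours are symmetric. Hence
$u(F,\bar\gamma\setminus F)\le2\,\E_{\rm col}[u(F,\omega)\mid F\text{ red}]$,
and so
\[
 \mathcal D(\zeta)\ge\E_{\rm col}\sum_{F\text{ red}}
 w_F\bigl(2-4u(F,\omega)\bigr).
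\]
The red attacks are Poisson with intensity $\nu/2$ and are independent
of $\omega$. By convexity, for $u\in[0,1]$ and $0\le w\le1/2$,
\[
 e^{-w(2-4u)}-1\le(1-u)(e^{-2w}-1)+u(e^{2w}-1)\le-w+5wu .
\]
Jensen's inequality and the exponential formula for Poisson processes
now give
\[
 \E_\gamma e^{-\mathcal D(\zeta)}\le\E_\gamma\exp\Bigl(
 -\frac12\int w_F\,\nu(dF)+\frac52\int w_Fu(F,\bar\gamma)\,\nu(dF)\Bigr),
\]
where we also used $\omega\subset\bar\gamma$. The first integral is at
least $c_0c'\|g\|_1$. The second is at most
\[
 K'\sum_{z\in\bar\gamma}\sum_i\frac{g(i)}{T(i)}\int_{V_i}a^-(y-z)\,dy .
\]
As $q>0$, the last integral is bounded by a constant times
$(q*q)(i-l)$ for $z\in\Delta_l$. So the second term in the exponent is
at most $\pr f{\bar\gamma}$ with $f=K''q*q*(g/T)$. Decrease $s_0$ so
that $f\le K''A^2s_0^2\le1/2$. Lemma~\ref{branch} and
$p*q*q\le4A^2p$ complete the proof.
\end{proof}

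\begin{proof}[Proof of Theorem~\ref{env}]
Consider first case (S). Let $\delta=\delta_0$, $\psi\le1$,
$\psi_t=e^{t-\delta}\psi$ and $N_i=|\gamma_t\cap\Delta_i|$. By
\eqref{super}, between release times the drift of
$e^{\pr{\psi_t}{\gamma_t}}$, divided by its value, is at most
\[
 2A\pr\psi\xi+\sum_i\psi_t(i)\Bigl[(1+2A)N_i
 -\tfrac12\bigl(\alpha N_i^2-\|a^-\|N_i\bigr)\Bigr].
\]
The square bracket is bounded above by a constant. All releases
together contribute a factor at most $e^{\pr\psi\xi}$. The resulting
nonnegative local supermartingale gives the claim with
$1-\rho=e^{-\delta}$.

Now consider case (D). Let $\gamma^i=\gamma\cap\Delta_i$ and
$N_i=|\gamma^i|$. Let $\gamma^\dagger$ be the set of particles of
$\gamma$ that die during the step.

\emph{Step 1: deaths.} Let $\Lambda$ be a union of finitely many
cells, $\#\Lambda$ in number, and let
$\zeta\subset\gamma\cap\Lambda$. Turn $\zeta$ into guests protected
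during the whole step, and integrate out their marks. This shows that
the probability that all of $\zeta$ survives is at most
$\E_{\gamma\setminus\zeta}e^{-\mathcal D(\zeta)}$. As $j=1$, we have
$g(i)\ge s\delta n_i-s$ and $g/T\le\delta s^2\ind_\Lambda$. By
Lemma~\ref{kill}, the logarithm of that probability is at most
\[
 -c_1s\delta|\zeta|+\#\Lambda
 +K_1\delta s^2\pr{p*\ind_\Lambda}{\gamma\cup\xi}.
\]
Choose $\zeta$ at random, keeping each point of $\gamma\cap\Lambda$
with probability $1-e^{-1}>1/2$. Given the dynamics, all of $\zeta$
survives with probability $e^{-|\gamma^\dagger\cap\Lambda|}$. Hence
\[
 \log\E_\gamma e^{-|\gamma^\dagger\cap\Lambda|}
 \le-\tfrac14c_1s\delta|\gamma\cap\Lambda|+\#\Lambda
 +K_1\delta s^2\pr{p*\ind_\Lambda}{\gamma\cup\xi}.
\]
For $\psi\in\mathcal T$ with $\psi\le1$, write
$\psi=\int_0^1\ind_{\{\psi>z\}}dz$. Apply H\"older's inequality in $z$
and use $p*\psi\le2\psi$. Fix $s\le s_0$ with $16K_1s\le c_1$, and put
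$c_2=c_1s/8$, which does not depend on $\delta$. We obtain
\begin{equation}\label{deaths}
 \log\E_\gamma e^{-\pr\psi{\gamma^\dagger}}
 \le-c_2\delta\pr\psi\gamma+\pr\psi\xi+\|\psi\|_1 .
\end{equation}

\emph{Step 2: births.} Since $\tilde a^+/q\to0$, we can choose $r$,
and then $\eps_1>0$, so that for all $\psi\in\mathcal T$ and all $i$,
\begin{equation}\label{bad}
 \sum_{|l|>r}\tilde a^+(l)\psi(i+l)+\eps_1\sum_{|l|\le r}\psi(i+l)
 \le\frac{c_2}{16}\psi(i).
\end{equation}
Put $M=A/\min_{|l|\le r}q(l)\ge2$ and $\eps_2=\eps_1/(2\|a^+\|)$. Fix
$\delta\le\delta_0$ such that
\[
 4\delta\ap M\le\eps_2,\qquad64A^2\delta\le c_2 .
\]
Let $\psi\in\mathcal T$ and $\psi\le1/(2M)$. Call a potential child of
a particle of $\gamma^i$ \emph{good} if its position $y$ lies in some
$\Delta_{i+l}$ with $|l|\le r$, and
$E^+(y,\gamma^i)\ge\eps_1N_i$. Call it \emph{bad} otherwise.

Let $Z_1$ be the sum of $\psi$ over the guests and their potential
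descendants. Let $Z_2$ be the sum over the potential descendants of
$\gamma$ of generation at least two, and $Z_3$ the sum over the bad
children. By Lemma~\ref{branch}, \eqref{cone} and \eqref{bad},
\begin{equation}\label{Z123}
\begin{gathered}
 \log\E_\gamma e^{Z_1}\le2\pr\psi\xi,\qquad
 \log\E_\gamma e^{Z_2}\le8A^2\delta^2\pr\psi\gamma,\\
 \log\E_\gamma e^{Z_3}\le\tfrac18c_2\delta\pr\psi\gamma .
\end{gathered}
\end{equation}

Let $X_i$ be the number of good children of $\gamma^i$. Let $X_i'$
count those of them that have no mark below $h_i=\eps_1N_i/(2\theta)$
between their birth and time $\delta$. Both are Poisson variables,
with means at most $\delta\ap N_i$ and $2\theta\ap/\eps_1$,
respectively. Put $D_i=|\gamma^\dagger\cap\Delta_i|$.

If $D_i\le\eps_2N_i$, the surviving part $\omega$ of $\gamma^i$
satisfies $E^+(y,\omega)\ge\eps_1N_i/2$ at each good child $y$. By
(D), the death rate of $y$ is then at least $h_i$ throughout. So at
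most $X_i'$ good children are alive at time $\delta$. If instead
$D_i>\eps_2N_i$, then $2\delta\ap N_i\le D_i/(2M)$. In both cases the
number of good children alive at time $\delta$ is at most
\[
 Y_i+\frac{D_i}{2M},\qquad Y_i:=X_i'+\bigl(X_i-2\delta\ap N_i\bigr)_+ .
\]
Each has weight at most $M\psi(i)$. With
$Z_4=M\sum_i\psi(i)Y_i$, we thus have
\begin{equation}\label{path}
 \pr\psi{\gamma_\delta}\le\pr\psi\gamma-\tfrac12\pr\psi{\gamma^\dagger}
 +Z_1+Z_2+Z_3+Z_4 .
\end{equation}
The $Y_i$ are independent, and
$\E_\gamma\exp(X_i-2\delta\ap N_i)_+\le2$. By the Cauchy--Schwarz
inequality, $\E_\gamma e^{Y_i/2}$ is bounded by a constant. Since
$2M\psi\le1$, Jensen's inequality gives
\begin{equation}\label{Z4}
 \log\E_\gamma e^{Z_4}\le{\rm const}\cdot\|\psi\|_1 .
\end{equation}

\emph{Step 3.} Let $\psi\le\psi_0:=1/(16M)$. Exponentiate
\eqref{path} and apply H\"older's inequality with exponents
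$2,8,8,8,8$. The $Z_l$ are linear in $\psi$, so we may use
\eqref{Z123} and \eqref{Z4} for $8\psi$, and \eqref{deaths} for
$\psi$. The coefficient of $\pr\psi\gamma$ is at most
$1-c_2\delta(\frac12-\frac18-\frac18)$. This proves the theorem with
$\rho=c_2\delta/4$.
\end{proof}

\section{The Evolution of Correlation Functions}\label{S4}
\subsection{Setting}

Fix $\delta,\rho,K,\psi_0$ as in Theorem~\ref{env}, and put
\[
 K_*=K/\rho,\qquad\psi_*=\min\{\psi_0/3,\ 1/(4K_*)\}.
\]
Consider a finite system without guests, whose initial law has a
density $R_0$ with respect to $\lambda$. Let $R_t$ and $k_t$ be its
density and its correlation function at time $t$. We propagate the
following strengthening of the Ruelle bound.

\begin{definition}
A density $R$ has property $\mathbf P(C,B)$ if, for almost every
$\eta$ and all $\psi\in\mathcal T$ with $\psi\le\psi_*$,
\[
 \int e^{\pr\psi\gamma}R(\eta\cup\gamma)\,\lambda(d\gamma)
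 \le C^{|\eta|}\exp\bigl(B\|\psi\|_1+K_*\pr\psi\eta\bigr).
\]
\end{definition}

Taking $\psi=0$ gives $k(\eta)\le C^{|\eta|}$. Conversely, by
\eqref{minlos} the left-hand side equals
$\int k(\eta\cup\omega)\prod_{x\in\omega}(e^{\psi(x)}-1)\lambda(d\omega)$.
Therefore
\begin{equation}\label{start}
 k(\eta)\le C^{|\eta|}\quad\text{implies}\quad\mathbf P(C,2C).
\end{equation}

Fix $r>0$ and a measurable rule that declares some points of each
$\eta\in\Gamma_0$ to be \emph{sparse}. For sparse $x$ put
$a_x=a^+\ind_{\{|\cdot|>r\}}$. For all other points, including those
added below, put $a_x=a^+$.

A \emph{history} $\mathsf h$ of $\eta$ is a path
$(\eta_t)_{0\le t\le\delta}$ with $\eta_\delta=\eta$, read backwards
in time, that has finitely many events. At each event one point $x$ is
removed from the current set $\omega$, in one of three ways:
\begin{itemize}
\item a \emph{merger}, with weight $E^+(x,\omega\setminus x)\,dt$;
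\item a \emph{jump}, which adds a new point $y$, with weight
$a_x(x-y)\,dy\,dt$;
\item a \emph{stop}, allowed only for sparse $x$, with weight $dt$.
\end{itemize}
Let $W(d\mathsf h)$ be the product of these weights. We denote by
$I'$, $I$ and $J$ the numbers of mergers, jumps and stops, and by
$\zeta\subset\eta$ the set of points that are never removed.

A history determines a set $\xi$ of guests, consisting of $\eta$ and
the points added by jumps. In forward time, a guest is inserted when
it enters $\eta_t$ and is released when it leaves $\eta_t$. Thus
$\eta_t$ is the set of protected particles, and
\begin{equation}\label{count}
 \eta_0\subset\xi,\qquad|\xi|=|\eta|+I,\qquad|\eta_0|=|\eta|-I'-J .
\end{equation}
For the system with these guests, put
\[
 \Pi=\prod_{\text{stops }(t,x)}\ \sum_{y\in\gamma_t,\ |x-y|\le r}a^+(x-y),
 \qquad
 \mathcal D=\int_0^\delta\sum_{y\in\gamma_t}E^-(y,\eta_t)\,dt
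 \ge\mathcal D(\zeta).
\]

\begin{lemma}\label{rep}
For almost every $\eta$ and all measurable $F\ge0$,
\begin{multline*}
 \int F(\gamma)R_\delta(\eta\cup\gamma)\lambda(d\gamma)
 =\int W(d\mathsf h)\,e^{-\int_0^\delta(m|\eta_t|+E^-(\eta_t))dt}\\
 \times\int\E_\gamma\bigl[e^{-\mathcal D}\,\Pi\,F(\gamma_\delta)\bigr]
 R_0(\eta_0\cup\gamma)\,\lambda(d\gamma).
\end{multline*}
The same holds with any shorter time in place of $\delta$.
\end{lemma}

\begin{proof}
Record the parent of each newborn. The process does not explode, being
dominated by a Yule process. The weight of a trajectory $(\omega_t)$
is the product of $R_0(\omega_0)\lambda(d\omega_0)$, of
$a^+(x-y)\,dx\,dt$ for each birth of $x$ by $y$, of the death rate
times $dt$ for each death, and of
\begin{equation}\label{hold}
 \exp\Bigl(-\int_0^\delta
 \bigl[(m+\ap)|\omega_t|+E^-(\omega_t)\bigr]dt\Bigr).
\end{equation}
Integrate the left-hand side of the lemma against a test function of
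$\eta$. By \eqref{minlos}, the result is an expected sum over the
subsets $\eta\subset\omega_\delta$.

A trajectory and a subset determine exactly one history. Indeed, go
backwards in time until a point $x$ of the current set is born. Record
a merger if its parent belongs to the current set. Otherwise, record a
stop if $x$ is sparse and its parent is within distance $r$. In the
remaining cases record a jump to the parent.

Now sort the factors in the weight. The recorded births, summed over
the possible parents at mergers and stops, give $W$ and $\Pi$. After
\eqref{minlos} is applied to $\omega_0$, the volume elements of the
guests give $\lambda(d\eta)$ and the $dy$ in the jumps. The death
rates of the points of $\eta_t$ in \eqref{hold} give the two
exponentials in the formula. What remains is
$R_0(\eta_0\cup\gamma)\lambda(d\gamma)$ times the weight of a
trajectory of the system with guests. All terms are nonnegative, so
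Tonelli's theorem applies. We get an identity of measures in
$(\eta,\gamma)$, and hence the exceptional set of $\eta$ does not
depend on $F$.
\end{proof}

\subsection{The statement}

\begin{theorem}\label{step}
For each $\eps\in(0,1/48]$ there is $K_\eps\ge1$, and for each $B\ge1$
there is $\varkappa(B)\in(0,1]$, such that the following holds. Let
$\varkappa$ be either $\varkappa(B)$ or $\min\{m\delta,1\}$. If $R_0$
has property $\mathbf P(C,B)$ with $C\ge K_\eps B$, then $R_\delta$
has property
\[
 \mathbf P\bigl(e^{14\eps-\varkappa/2}C,\ (1-\rho)B+K\bigr).
\]
Moreover, $k_t(\eta)\le(2C)^{|\eta|}$ for $0\le t\le\delta$.
\end{theorem}

The idea is as follows. By Lemma~\ref{kill}, each point that is never
removed gains a factor $e^{-\varkappa}$. Each removed point has a
small weight, for one of three reasons. Mergers and stops save a
factor $C$. Long jumps are rare. Finally, the parent of a point in a
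crowded place suffers strong competition from $\zeta$.

We first estimate the sum over histories. For $\zeta\subset\eta$ and
histories on $[0,t_0]$, $t_0\le\delta$, let
\[
 \Sigma(\zeta)=\int 2^I\eps^JC^{-I'}
 e^{-\int_0^{t_0}E^-(\eta_t)dt}\,W(d\mathsf h),
\]
where the integral is over the histories with the given $\zeta$. Put
$H(y)=E^-(y,\zeta)$ and
\begin{equation}\label{u}
 u(x)=3\eps+4\int a_x(x-y)\min\{\delta,1/H(y)\}\,dy\ \le\ \frac18 .
\end{equation}

\begin{lemma}\label{sum}
If $\eps\le1/48$ and $C\ge\max\{2\theta/\eps,\,b/\eps^2\}$, then
\[
 \Sigma(\zeta)\le e^{\eps|\eta|-t_0E^-(\zeta)/2}
 \prod_{x\in\eta\setminus\zeta}u(x).
\]
\end{lemma}

\begin{proof}
Write the current set at time $t$ as $\omega=\zeta\cup\chi\cup\chi'$.
Here $\chi\subset\eta\setminus\zeta$ must still be removed, and
$\chi'$ consists of points added by jumps. Note that
$|\omega|\le|\eta|$. Let $\Phi_t(\chi,\chi')$ be the total weight of
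the continuations of the history on $[0,t]$. Decomposing by the next
event, we see that $\Phi$ is the minimal nonnegative solution of the
integral form of
\begin{multline*}
 \partial_t\Phi=-E^-(\omega)\Phi+\sum_{x\in\chi\cup\chi'}
 \Bigl[\Bigl(\frac{E^+(x,\omega\setminus x)}C
 +\eps\ind_{\{x\text{ sparse}\}}\Bigr)\Phi^x\\
 +2\int a_x(x-y)\Phi^{x\to y}dy\Bigr],
\end{multline*}
with $\Phi_0=\ind_{\{\chi=\emptyset\}}$. In $\Phi^x$ the point $x$ is
removed, and in $\Phi^{x\to y}$ the point $y$ is also added to
$\chi'$. Define
\begin{align*}
 v_t(y)&=\eps+e^{-tH(y)}+6\ap\int_0^te^{-zH(y)}dz,\\
 u_t(x)&=\eps+\eps t+2\int_0^t(a_x*v_z)(x)\,dz .
\end{align*}
Then $\eps\le v_t\le3$, $v_0\ge1$, $u_t\ge\eps$, and
$\partial_tv\ge-Hv+2a^+*v$. We claim that
\[
 e^{t(\eps|\eta|-E^-(\zeta)/2)}
 \prod_{x\in\chi}u_t(x)\prod_{y\in\chi'}v_t(y)
\]
is a supersolution. Its initial value dominates $\Phi_0$. The jumps
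and stops are covered by the time derivatives of $u$ and $v$. Since
$u,v\ge\eps$, it remains to check that
\[
 \frac{E^+(\omega)}{C\eps}+\frac12E^-(\zeta)+\sum_{y\in\chi'}H(y)
 \le E^-(\omega)+\eps|\eta| .
\]
By \eqref{stab}, the first term is at most
$\frac12E^-(\omega)+\eps|\eta|$. The other two add up to at most
$\frac12E^-(\omega)$. This proves the claim, and by induction on the
number of events the supersolution dominates $\Phi$. Finally,
$\int_0^\delta v_z\,dz\le\eps\delta+2\min\{\delta,1/H\}$, so that
$u_{t_0}\le u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{step}]
Write $n=|\eta|$. We take $K_\eps$ large enough for Lemma~\ref{sum} to
apply. For the last claim of the theorem, use Lemma~\ref{rep} with
$F=1$ and no sparse points. The expectation there is at most $1$, so
\[
 k_t(\eta)\le C^n\sum_{\zeta\subset\eta}\Sigma(\zeta)
 \le C^ne^{\eps n}(9/8)^n\le(2C)^n .
\]

\emph{Step 1: the sparse points.} Choose $r$ with
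$4\int_{|x|>r}a^+dx\le\eps$. Then
\begin{equation}\label{u1}
 u(x)\le4\eps\qquad\text{for sparse }x.
\end{equation}
Divide each cell into equal cubes $Q$ of side $\ell$. In case (D),
choose $\ell$ and an integer $n_\flat$ so that
\[
 2\sup_{|z|_\infty\le\ell}\|a^+(\cdot+z)-a^+\|_{L^1}
 +\int\min\{a^+,\theta/n_\flat\}\,dx\le\eps/4 .
\]
Let $x\in Q$ and $|\zeta\cap Q|\ge n_\flat$, and put
$\bar a(y)=E^+(y,\zeta\cap Q)/|\zeta\cap Q|$. By (D),
$H\ge n_\flat\bar a/\theta$, whence
$\bar a\min\{1,1/H\}\le\min\{\bar a,\theta/n_\flat\}$. The $L^1$
distance between $\bar a$ and $a^+(x-\cdot)$ is at most the supremum
above. Therefore
\begin{equation}\label{u2}
 u(x)\le4\eps\qquad\text{if }x\in Q,\ |\zeta\cap Q|\ge n_\flat
 \quad\text{(case (D))}.
\end{equation}
In case (S), take $\ell=1$. Use \eqref{super} to choose $n_\flat$,
independent of $\eps$, such that
\begin{equation}\label{u3}
 \delta E^-(\zeta\cap Q)\ge12|\zeta\cap Q|\qquad\text{if }
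 |\zeta\cap Q|\ge n_\flat\quad\text{(case (S))}.
\end{equation}
In both cases choose $n_\sharp$ with
$8^{n_\flat}4^{-N}\le\eps3^{-N}$ for all $N>n_\sharp$. A point of
$\eta$ is declared sparse if its cube $Q$ contains at most $n_\sharp$
points of $\eta$. None of these choices depends on $B$.

\emph{Step 2: the points that are never removed.} Let $\Lambda$ be the
union of the cells that meet $\zeta$. Put
\[
 \beta_1=\min\Bigl\{\frac{\rho\psi_*}4,\frac1{16(B+K_*+1)}\Bigr\},
 \qquad\phi_1=\beta_1\varkappa\;\bar p*\ind_\Lambda .
\]
We choose $\varkappa=\varkappa(B)\in(0,1]$ so that
\begin{equation}\label{mort}
 e^{-m\delta|\zeta|}\bigl(\E_\gamma e^{-\mathcal D(\zeta)}\bigr)^{1/3}
 \le\exp\Bigl(-\varkappa|\zeta|+\frac\delta4E^-(\zeta)
 +\pr{\phi_1}{\gamma\cup\xi}\Bigr).
\end{equation}
In case (D) we have $g(i)\ge\delta^2sn_i/2$ and
$g/T\le\delta s^2\ind_\Lambda$. Lemma~\ref{kill} gives \eqref{mort}
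with $\varkappa=c_1\delta^2s/6$, once $s$ is so small that
$K_1\delta s^2/3\le\beta_1\varkappa$.

In case (S), apply Lemma~\ref{kill} to a subset of $\zeta$ with one
point in each cell of $\Lambda$. On $\Lambda$ we have
$T=(1+1/\delta)/s$ and $g=\delta T^{-2}$. By \eqref{u3},
$|\zeta|\le n_\flat\#\Lambda+\frac\delta4E^-(\zeta)$. Hence
\eqref{mort} holds with $\varkappa=c_1\delta T^{-2}/(3n_\flat)$, once
$s$ is so small that $K_1\delta T^{-3}/3\le\beta_1\varkappa$.

For $\varkappa=\min\{m\delta,1\}$, inequality \eqref{mort} is trivial.
In all cases, $\sup\phi_1\le2\beta_1\varkappa$ and
$\|\phi_1\|_1\le2\beta_1\varkappa n$.

\emph{Step 3: the stops.} For each stop $(t,x)$, take the indicator of
the union of the cells within distance $r$ of $x$. Let $f$ be the sum
of these indicators. Only sparse points can stop, so $f\le M_1$ and
$\|f\|_1\le M_1J$, where $M_1\ge1$ depends only on $r,\ell,n_\sharp$.
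Put
\[
 \beta_2=\min\Bigl\{\frac{\rho\psi_*}2,\frac\eps{K_*+1}\Bigr\},\qquad
 \tau=\frac{\beta_2}{2M_1B},\qquad\phi_2=\tau\,\bar p*f .
\]
Since $z\le\tau^{-1}e^{\tau z}$, we have
$\Pi\le(\|a^+\|/\tau)^Je^{\tau\pr f{\bar\gamma}}$. As
$3\tau f\le1/2$, Lemma~\ref{branch} gives
\begin{equation}\label{stops}
 \bigl(\E_\gamma\Pi^3\bigr)^{1/3}
 \le(\|a^+\|/\tau)^Je^{\pr{\phi_2}{\gamma\cup\xi}} .
\end{equation}
Note that $\sup\phi_2\le\beta_2$ and $B\|\phi_2\|_1\le J$. Enlarge
$K_\eps$ so that $K_\eps\ge2eM_1\|a^+\|/(\beta_2\eps)$. Then
$e\|a^+\|/(\tau C)\le\eps$.

\emph{Step 4: integration over $\gamma$.} Let $\psi\in\mathcal T$,
$\psi\le\psi_*$, and take $F(\gamma)=e^{\pr\psi\gamma}$ in
Lemma~\ref{rep}. Apply H\"older's inequality with exponents $3,3,3$.
Use $e^{-3\mathcal D}\le e^{-\mathcal D(\zeta)}$, \eqref{mort},
\eqref{stops}, and Theorem~\ref{env} for $3\psi$. The resulting bound
depends on $\gamma$ only through $e^{\pr{\psi'}\gamma}$, where
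\[
 \psi'=(1-\rho)\psi+\phi_1+\phi_2\in\mathcal T,\qquad\psi'\le\psi_* .
\]
We may therefore integrate over $\gamma$ by means of $\mathbf P(C,B)$.
The exceptional null set is avoided by $\eta_0$ for almost all $\eta$
and $\mathsf h$, because the added points have densities.

Put $B'=(1-\rho)B+K$. By \eqref{count} and $(1-\rho)K_*+K=K_*$, the
terms of the exponent that contain $\psi$ add up to at most
\[
 B'\|\psi\|_1+K_*\pr\psi\xi\le B'\|\psi\|_1+K_*\pr\psi\eta+I/4 .
\]
The terms that contain $\phi=\phi_1+\phi_2$ add up to at most
\[
 B\|\phi\|_1+(K_*+1)(n+I)\sup\phi
 \le(\varkappa/8+\eps)n+(1/8+\eps)I+J .
\]
Thus each jump costs at most a factor $e^{3/8+\eps}\le2$. Also
$C^{|\eta_0|}=C^{n-I'-J}$, so each merger brings a factor $1/C$ and
each stop a factor at most $\eps$. Lemma~\ref{sum} now yields
\begin{equation}\label{almost}
 \int e^{\pr\psi\gamma}R_\delta(\eta\cup\gamma)\lambda(d\gamma)
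 \le C^ne^{B'\|\psi\|_1+K_*\pr\psi\eta}\,e^{(\varkappa/8+2\eps)n}\,S,
\end{equation}
where
\[
 S=\sum_{\zeta\subset\eta}e^{-\varkappa|\zeta|-\delta E^-(\zeta)/4}
 \prod_{x\in\eta\setminus\zeta}u(x).
\]

\emph{Step 5: summation over $\zeta$.} We have
$E^-(\zeta)\ge\sum_QE^-(\zeta\cap Q)$, and the bounds \eqref{u},
\eqref{u1} and \eqref{u2} for $x\in Q$ depend on $\zeta$ only through
$\zeta\cap Q$. So $S$ is at most a product over the cubes $Q$.
Consider a cube with $N\ge1$ points of $\eta$, and put
$z=e^{-\varkappa}+4\eps>1/3$.

If $N\le n_\sharp$, its factor is at most $z^N$ by \eqref{u1}. Let
$N>n_\sharp$. By \eqref{u}, the subsets with fewer than $n_\flat$
points contribute at most $2^N8^{n_\flat-N}\le\eps z^N$. In case (D),
the other subsets contribute at most $z^N$, by \eqref{u2}. In case
(S), they contribute at most $2^N8^{-N}\le z^N$, by \eqref{u3} and
\eqref{u}. Hence the factor is always at most
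$(1+\eps)z^N\le e^{(12\eps-\varkappa)N}$. Inserting
$S\le e^{(12\eps-\varkappa)n}$ in \eqref{almost} completes the proof.
\end{proof}

\section{The Evolution of States}\label{S5}
\subsection{Uniqueness}

Existence and uniqueness under \eqref{stab} are due to \cite{KK}. We
need to identify the solution as a limit of finite systems, so we
include short proofs.

\begin{lemma}\label{uniq}
Two solutions of \eqref{chain} with the same initial value coincide.
\end{lemma}

\begin{proof}
Let their difference satisfy $|w_t(\eta)|\le2C^{|\eta|}$ on $[0,T]$,
with $C\ge\max\{1,2\theta\}$. Put
$Y_n(t)=\max_{l\le n}\sup_{z\le t}C^{-l}\|w^{(l)}_z\|_\infty\le2$.
Write \eqref{chain} in integral form with the factor
$e^{-(t-z)E^-(\eta)}$, and bound $E^+(\eta)$ by \eqref{stab}. With
$K'=m+b+\ap+C\langle a^-\rangle$, this gives
\[
 Y_n(t)\le\frac\theta CY_n(t)+K'n\int_0^tY_{n+1}(z)\,dz .
\]
Absorbing the first term and iterating $l$ times, we get
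$Y_n(t)\le2\binom{n+l-1}l(2K't)^l$. This tends to $0$ as $l\to\infty$
if $2K't<1$. Finitely many such intervals cover $[0,T]$.
\end{proof}

\subsection{The main statement}

\begin{theorem}\label{main}
Let $m\ge0$. Let $a^\pm\in L^1\cap L^\infty$ be even and nonnegative,
with $\ap>0$, and let \eqref{stab} hold; in particular, \eqref{dom}
suffices. Let $\mu_0$ be a state whose correlation function satisfies
$k_0(\eta)\le C_0^{|\eta|}$, where $C_0\ge1$. Then the solution $k_t$
of \eqref{chain} exists for all $t\ge0$, is the correlation function
of a unique state $\mu_t$, and has the following properties.
\begin{itemize}
\item[\rm(i)] For each $\sigma>0$ and all $t\ge0$,
$\ k_t(\eta)\le\bigl(C_\sigma C_0^{1+\sigma}\bigr)^{|\eta|}$.
\item[\rm(ii)] For all $t\ge T_*\log(2C_0)$,
$\ k_t(\eta)\le C_*^{|\eta|}$.
\item[\rm(iii)] If $m>0$, then for all $t\ge0$,
$\ k_t(\eta)\le\bigl[C_*(1+C_0e^{-c_*t})\bigr]^{|\eta|}$.
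\end{itemize}
The positive constants $C_*,T_*,c_*$ depend only on $d,m,a^\pm$, and
$C_\sigma$ depends in addition on $\sigma$.
\end{theorem}

\begin{proof}
Suppose first that all particles initially lie in a fixed ball. Then
$\mu_0$ is dominated by $k_0\,d\lambda$, so it has a density $R_0$.
Put
\[
 B_l=K_*+2C_0(1-\rho)^l,\qquad\text{so that}\quad B_{l+1}=(1-\rho)B_l+K .
\]
Property $\mathbf P(C,B)$ is preserved when $C$ or $B$ is increased.
By \eqref{start}, $R_0$ has property $\mathbf P(K_\eps B_0,B_0)$. We
iterate Theorem~\ref{step}, using the Markov property.

Taking $\varkappa=\min\{m\delta,1\}\ge0$, we find that $R_{l\delta}$
has property $\mathbf P(K_\eps B_0e^{14\eps l},B_l)$. Let
$l_0=\lceil\rho^{-1}\log(2C_0)\rceil$. Then $B_{l_0}\le B_*:=K_*+1$
and
\[
 \widehat C:=K_\eps B_0e^{14\eps l_0}
 \le K_\eps(K_*+2)\,e\,(2C_0)^{1+14\eps/\rho}.
\]
From step $l_0$ on, apply Theorem~\ref{step} with $B=B_*$,
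$\varkappa=\varkappa(B_*)$, and $\eps_*=\varkappa/56$ in place of
$\eps$. Note that $(1-\rho)B_*+K\le B_*$. For $l\ge l_0$, the density
$R_{l\delta}$ thus has property
\[
 \mathbf P\Bigl(\max\bigl\{K_{\eps_*}B_*,\
 e^{-(l-l_0)\varkappa/4}\widehat C\bigr\},\ B_*\Bigr).
\]
The times between the steps cost a further factor $2$. Choosing
$\eps\le\min\{1/48,\sigma\rho/14\}$ gives (i). Choosing $\eps=1/48$
gives (ii), since both $l_0$ and $\log\widehat C$ are at most a
constant times $\log(2C_0)$.

If $m>0$, take $\varkappa=\min\{m\delta,1\}$, $\eps=\varkappa/56$ and
$c=\min\{\varkappa/4,\rho\}$. By induction, $R_{l\delta}$ has property
$\mathbf P\bigl(K_\eps(K_*+2C_0e^{-cl}),B_l\bigr)$. This gives (iii),
after $C_*$ is increased if necessary.

Now let $\mu_0$ be arbitrary. Start a finite system from the particles
in the ball of radius $N$. Its correlation functions $k_t^N$ satisfy
(i)--(iii) with constants independent of $N$. Its total number of
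particles has moments of all orders. By Dynkin's formula, $k^N$
therefore satisfies the integral form of \eqref{chain} when tested
against $B_{\rm bs}$.

By (i), each component of $k^N_t$ is Lipschitz in $t$ with values in
$L^\infty$, uniformly in $N$. By the Arzel\`a--Ascoli theorem and a
diagonal argument, a subsequence converges weakly$^*$, for all
components and all $t$, to some $k_t$. Each term of $L^\Delta$ is the
adjoint of a bounded operator between $L^1$ spaces, so the integral
equation passes to the limit. The components of $k_t$ are Lipschitz in
norm, and hence continuously differentiable by that equation. Thus
$k_t$ is a solution with initial value $k_0$, and it is unique by
Lemma~\ref{uniq}. The bounds (i)--(iii) and the hypotheses of
Proposition~\ref{lenard} are preserved under weak$^*$ limits. This
completes the proof.
\end{proof}

\section{Concluding Remarks}\label{S6}

Compared with \cite[Theorem 5.4]{FKKK}, Theorem~\ref{main} needs
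neither a bounded time interval nor the condition $m>\ap$. Compared
with \cite{KK}, it has the same hypothesis and replaces exponential
growth by an absorbing set. In particular, for every bounded Borel set
$\Lambda$ and $t\ge T_*\log(2C_0)$,
\[
 \mu_t\bigl(|\gamma\cap\Lambda|\ge n\bigr)
 \le(C_*\,{\rm vol}\,\Lambda)^n/n! .
\]
Every sub-Poissonian stationary state satisfies
$k(\eta)\le C_*^{|\eta|}$, by (ii). By the compactness used above, the
means $T^{-1}\int_0^Tk_t\,dt$ have weak$^*$ limit points as
$T\to\infty$, and each of them is the correlation function of such a
state. We do not decide when it differs from the empty state. For
$m=0$ and $a^+=\theta a^-$, the Poisson measure with intensity
$\theta$ is stationary, so $C_*\ge\theta$ in that case.

The logarithmic time in (ii) is optimal for all kernels. Indeed, let
$\mu_0$ be Poisson with intensity $C_0$ in a ball of volume $1/C_0$.
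Keeping only the trajectories that have one particle and no events, we
get $k_t^{(1)}\ge C_0e^{-1-(m+\ap)t}$ in this ball. The exponent
$1+\sigma$ in (i) clearly cannot be lower than $1$. By (iii), the
exponent $1$ is attained for $m>0$. For $m=0$ we do not know whether
$\sigma=0$ is always possible.

The hypothesis cannot be weakened within a wide class of kernels. The
next statement is proved in the Appendix.

\begin{proposition}\label{nec}
Suppose that {\rm(S)} fails and that {\rm(D)} fails for every
$\theta$. Then, for all $C,T>0$, there is a finite system with
$k_0\le1$ for which the bound $k_t(\eta)\le C^{|\eta|}$ fails at some
$t\le T$.
\end{proposition}

Suppose now that $\sum_i\sup_{\Delta_i}a^+<\infty$. Then $E^+(\eta)$
is at most a constant times $\sum_i|\eta\cap\Delta_i|^2$, so (S)
implies \eqref{stab} by \eqref{super}. For such $a^+$, condition
\eqref{stab} is therefore necessary and sufficient for the bound (i).
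Without this summability, we do not know whether it is necessary in
case (S).

\appendix
\section{Proof of Proposition~\ref{nec}}

Let $\eps>0$. As $\alpha=0$, the densities $f_r$ from the proof of
Lemma~\ref{dich} exist and satisfy \eqref{leb}; this did not use
\eqref{stab}. As (D) fails, we can pick $z$ satisfying \eqref{leb}
with $a^-(z)<\eps a$, where $a:=a^+(z)>0$.

Put $f=f_r$. For small $r$, the set $\{a^+*f\ge a/2\}$ has mass at
least $1/2$ under $f(\cdot-z)$. Let $\tilde f\le2f(\cdot-z)$ be the
normalized restriction of $f(\cdot-z)$ to this set. For small $r$,
\[
 \mathcal E^-(f+\tilde f)\le5r+4\,\E a^-(z+Y-X)\le5\eps a .
\]
Let $\eta'$ and $\eta''$ be independent samples of size $n$ from $f$
and $\tilde f$, and let $\eta=\eta'\cup\eta''$. By Markov's
inequality, $E^-(\eta)\le10\eps an^2$ with probability at least $1/2$.
By Hoeffding's inequality and a union bound, $E^+(y,\eta')\ge an/4$
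for all $y\in\eta''$, with probability tending to $1$. So for large
$n$ both properties hold on a set of positive $\lambda$-measure.

Start from the Poisson measure with intensity $1$ in the ball
$\{|x|\le r\}$, whose volume we may assume to be at most $1$. Keep
only the trajectories that start at $\eta'$ and whose only events are
the births of the points of $\eta''$. This gives
\[
 k_t(\eta)\ge R_t(\eta)\ge e^{-1}(tan/4)^n
 \exp\bigl(-2nt(m+\ap)-10\eps an^2t\bigr).
\]
For $t=1/(\eps an)$ the right-hand side equals $c\,(4e^{10}\eps)^{-n}$,
with $c>0$ independent of $n$. Choose $\eps$ with $4e^{10}\eps C^2<1$.
For large $n$ we then have $t\le T$ and $k_t(\eta)>C^{2n}=C^{|\eta|}$.
\qed

\end{document}
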